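\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The Hermite--Joubert problem]{The Hermite--Joubert problem for central simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a central simple algebra $A$ of degree $n$ in characteristic
zero contains a nonzero element whose reduced characteristic polynomial has no
terms of degree $n-1$ or $n-3$. Such elements give the rational points of a
cubic hypersurface $X_{A}$. Intersecting $X_{A}$ with a rational curve through
$n$ conjugate singular points, we settle the question for all $n \leq 30$:
every algebra of degree $n$ contains such an element if and only if $n$ is not
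a power of $3$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

It is a classical problem to simplify a polynomial by changing the generator
of the field that it defines. In 1861, Hermite \cite{Hermite} showed that an
extension of degree $n = 5$ of a field of characteristic zero always has a
generator whose minimal polynomial has the shape
\begin{equation}
\label{shape}
  T^{n} + a_{2} T^{n-2} + a_{4} T^{n-4} + a_{5} T^{n-5} + \cdots + a_{n}.
\end{equation}
Joubert \cite{Joubert} proved the same for $n = 6$ (see \cite{Coray2} and
\cite{Kraft} for modern accounts). The Hermite--Joubert problem asks what
happens in other degrees. Reichstein \cite{Reichstein} showed that the answer is
negative if $n$ is a power of $3$ or a sum of two distinct powers of $3$.
Nguyen \cite{Nguyen}, confirming a conjecture of Brassil and Reichstein
\cite{BR}, did so for sums of three distinct powers of $3$. As far as we know,
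the case $n = 7$ is open.

For central simple algebras, the removal of coefficients is tied to the
cyclicity problem (see \cite{ABGV}). By a theorem of Albert \cite{Albert}, a
division algebra of prime degree $p$ is cyclic exactly when one of its elements
has minimal polynomial $T^{p} - a$. Wedderburn proved that this always happens
for $p = 3$. The case $p = 5$ was studied by Brauer \cite{Brauer} in 1938 and
was recently settled by Belmans and Van den Bergh \cite{BVdB}. Much less is
known in higher degree. Haile \cite{Haile} showed that the coefficients of
$T^{n-1}$ and $T$ can be removed, and Rowen \cite{Rowen} showed that those of
$T^{n-1}$ and $T^{n-2}$ can be removed when $n$ is odd. In the other direction,
Reichstein \cite{Reichstein} and Reichstein and Youssin \cite{RY} found many
sets of coefficients that cannot be removed. In particular, the shape
\eqref{shape} cannot always be reached when $n$ is a power of $3$.

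Our subject is the Hermite--Joubert problem for algebras. Let $A$ be a central
simple algebra of degree $n$ over a field $F$ of characteristic zero. Is there a
nonzero $x \in A$ whose reduced characteristic polynomial has the shape
\eqref{shape}? By Newton's identities, this is a question about rational points
on the variety
\[
  X_{A} : \Trd(x) = \Trd(x^{3}) = 0
\]
in the projective space $\P(A)$, where $\Trd$ is the reduced trace. Our main
result is as follows.

\begin{theorem}
\label{main}
Let $A$ be a central simple algebra of degree $n \geq 3$ over a field $F$ of
characteristic zero.
\begin{enumerate}
\item If $X_{A}(F)$ is nonempty, then some element of $A$ has a separable
reduced characteristic polynomial of the shape \eqref{shape}. If $A$ is a
division algebra, this element generates a maximal subfield.
\item If $n$ is prime to $6$, then $X_{A}$ has either a rational point, or a
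point over an extension whose degree is prime to $3$ and at most
\[
  \rho(n) = 3 \lfloor 3n/4 \rfloor - 2n < n/4.
\]
\item If $n$ is divisible by $2$ or by $5$, then $X_{A}(F)$ is nonempty.
\item If $p \mid n$ and $p^{2} \nmid n$ for some
$p \in \{ 7, 11, 13, 17, 19, 23, 29 \}$, then $X_{A}(F)$ is nonempty.
\end{enumerate}
\end{theorem}

\begin{remark}
The cases $n = 5$ and $n = 6$ follow from the theorems of Hermite and Joubert,
and the case of even $n$ is an easy consequence of the Merkurjev--Suslin
theorem. The main points are parts 2 and 4. A cyclic algebra of prime degree
$p \geq 5$ obviously has a point on $X_{A}$, but we know of no earlier result
that applies to all algebras of any one prime degree $p \geq 7$.
\end{remark}

Together with the known counterexamples, Theorem~\ref{main} gives a complete
answer in small degrees.

\begin{theorem}
\label{small}
Suppose that $3 \leq n \leq 30$. The following are equivalent.
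\begin{enumerate}
\item Every central simple algebra of degree $n$ over a field of characteristic
zero contains a nonzero element $x$ with $\Trd(x) = \Trd(x^{3}) = 0$.
\item The integer $n$ is not a power of $3$.
\end{enumerate}
\end{theorem}

\begin{remark}
The answers for algebras and for fields are different. For instance,
$13 = 9 + 3 + 1$, so Hermite's theorem fails for some field extensions of
degree $13$. Nevertheless, every division algebra of degree $13$ has a maximal
subfield for which it holds.
\end{remark}

\begin{remark}
We do not settle the problem in every degree. The degrees up to $50$ that we
leave undecided are $31$, $37$, $41$, $43$, $47$ and $49$. Cassels and
Swinnerton-Dyer conjectured that a cubic hypersurface with a point of degree
prime to $3$ has a rational point (see \cite{Coray1}). This would imply
Theorem~\ref{small} for all $n \geq 3$, since $A$ acquires nonzero nilpotent
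elements over an extension of degree prime to $3$ unless $n$ is a power of $3$.
All of our results are unconditional.
\end{remark}

In degree $8$, the construction behind part 2 of Theorem~\ref{main} removes a
third coefficient.

\begin{theorem}
\label{eight}
Every central simple algebra of degree $8$ over a field of characteristic zero
contains a nonzero element whose reduced characteristic polynomial has the shape
\[
  T^{8} + a_{2} T^{6} + a_{4} T^{4} + a_{6} T^{2} + a_{7} T + a_{8}.
\]
\end{theorem}

Section~\ref{back} collects the facts we use about algebras, cubic forms and
elliptic quintics. Parts 1 and 2 of Theorem~\ref{main} are proved in
Section~\ref{hyp}. In Section~\ref{five}, we descend zeros of cubic forms along
extensions of degree $2$, $4$ and $5$. Section~\ref{degrees} contains the proofs
of parts 3 and 4 of Theorem~\ref{main} and of Theorem~\ref{small}. We prove
Theorem~\ref{eight} in Section~\ref{octic}.

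\section{Background}
\label{back}

All fields have characteristic zero, and a zero of a form always means a
nontrivial zero.

We refer to \cite{GS} for the following facts. Let $A$ be a central simple
$F$-algebra of degree $n$. If $A$ is not a division algebra, it contains a
nonzero nilpotent element, and this gives a rational point on $X_{A}$. If $A$ is
a division algebra, it has a subfield $K$ of degree $n$ over $F$, and
$A \otimes_{F} K \cong M_{n}(K)$. If $n = n_{1} n_{2}$ with $n_{1}$ and $n_{2}$
coprime, then $A \cong A_{1} \otimes_{F} A_{2}$ with $A_{i}$ of degree $n_{i}$,
and $\Trd_{A}(x \otimes 1) = n_{2} \Trd_{A_{1}}(x)$. Finally, suppose that $F$
contains a primitive $n$th root of unity. The Merkurjev--Suslin theorem
\cite{MS} says that $A$ is then Brauer equivalent to a tensor product of symbol
algebras of degree $n$. Hence $A$ is split by a finite abelian extension of
exponent dividing $n$.

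We need two theorems about cubic forms. Koll\'ar (\cite{Kollar}, Theorem 1.2)
proved that a geometrically irreducible cubic hypersurface of dimension at least
$2$ over a perfect field, which is not a cone and has a rational point, is
unirational. Building on work of Coray and Voisin, Alexeev and Schreieder
(\cite{AS}, Theorem 1.2) proved that a cubic form in four variables over $F$
has a zero over $F$ if it has one over a finite extension of degree prime to
$3$.

An elliptic normal quintic is a smooth curve $\Gamma \subset \P^{4}$ of genus one
embedded by a complete linear system of degree $5$. Such a curve is projectively
normal. Its homogeneous ideal is generated by five linearly independent
quadrics, and the syzygies among these quadrics are generated by linear ones
(see \cite{Eisenbud}, Section 6D).

\section{The hypersurface $X_{A}$}
\label{hyp}

Let $A_{0}$ be the space of elements of $A$ of reduced trace zero. It has
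dimension $n^{2} - 1$, and $X_{A}$ is cut out in $\P(A_{0})$ by the cubic form
$\Trd(x^{3})$. We begin with part 1 of Theorem~\ref{main}.

Over $\overline{F}$, the space $A_{0}$ becomes $\mathfrak{sl}_{n}$, which is a
nontrivial irreducible representation of ${\rm SL}_{n}$. The cubic form is
invariant, and it is nonzero because $n \geq 3$. The group ${\rm SL}_{n}$ is
connected and has no nontrivial characters, so every factor of the form is also
invariant. There is no nonzero invariant linear form, and so $X_{A}$ is
geometrically irreducible. The vertex of a cone would be a nonzero proper
invariant subspace, and so $X_{A}$ is not a cone. By Koll\'ar's theorem,
$X_{A}(F)$ is Zariski dense if it is nonempty. The locus in $X_{A}$ where the
characteristic polynomial is separable is open. It is nonempty, since over
$\overline{F}$ it contains the diagonal matrix with entries
$1, -1, 2, -2, \ldots$ (followed by $0$ if $n$ is odd). This proves part 1.

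For part 2, we pass a rational curve through a closed point of $X_{A}$ and take
the residual intersection, in the manner of Coray \cite{Coray1}. The use of a
maximal subfield to construct elements with vanishing coefficients goes back to
Brauer \cite{Brauer}. The additional ingredient here is that the matrices of
square zero, which are singular points of $X_{A}$, include linear spaces of
dimension $\lfloor n^{2}/4 \rfloor$. We only ask the curve to meet such a space,
and this keeps its degree low. Define
\[
  c(n) = n^{2} - 1 - \lfloor n^{2}/4 \rfloor, \qquad
  e(n) = \left\lfloor \frac{n \, c(n)}{n^{2} - 1} \right\rfloor.
\]
Then $e(n) < n$. If $n$ is odd, we have $c(n) = 3(n^{2}-1)/4$ and
$e(n) = \lfloor 3n/4 \rfloor$. In what follows, $t$ is a central variable.

\begin{proposition}
\label{curve}
Suppose that $A$ is a division algebra of degree $n$. There are a polynomial
$f(t) \in F[t]$ of degree $n$ and a polynomial $x(t) \in A_{0}[t]$ of degree at
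most $e(n)$ with the following properties.
\begin{enumerate}
\item For every $\tau \in \overline{F}$, the element $x(\tau)$ of
$A_{0} \otimes_{F} F(\tau)$ is nonzero.
\item For every $j \geq 1$, the polynomial $\Trd(x(t)^{2j+1})$ is divisible by
$f(t)^{j+1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K = F(\theta)$ be an extension of degree $n$ that splits $A$, and let $f$
be the minimal polynomial of $\theta$. Identify $A \otimes_{F} K$ with
$M_{n}(K)$. Let $N$ be the $K$-space of block matrices
\[
  \begin{pmatrix} 0 & * \\ 0 & 0 \end{pmatrix}
\]
whose diagonal blocks have sizes $\lfloor n/2 \rfloor$ and $\lceil n/2 \rceil$.
Every element of $N$ has square zero, and $N$ is a subspace of
$A_{0} \otimes_{F} K$ of codimension $c(n)$ over $K$.

Let $V$ be the $F$-space of polynomials $x(t) = \sum x_{i} t^{i}$ in $A_{0}[t]$
of degree at most $e(n)$ for which $x(\theta) = \sum x_{i} \otimes \theta^{i}$
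lies in $N$. This requirement amounts to $n \, c(n)$ linear conditions over $F$,
and so
\[
  \dim V \geq (n^{2} - 1)(e(n) + 1) - n \, c(n) > 0.
\]
Choose a nonzero $x(t) \in V$ of least degree.

Suppose that $x(\tau) = 0$, and let $g$ be the minimal polynomial of $\tau$.
Then $g$ divides each coordinate of $x(t)$ with respect to a basis of $A_{0}$.
In particular $\deg g \leq e(n) < n$, and so $g(\theta) \neq 0$. As $N$ is a
$K$-space, $x(t)/g(t)$ lies in $V$. This contradicts the choice of $x(t)$ and
proves the first claim.

Since $x(\theta)^{2} = 0$, we can write $x(t)^{2} = f(t) w(t)$ with
$w(t) \in A[t]$. The polynomial $w(t)$ commutes with $x(t)$, and
\[
  \Trd(x(t)^{2j+1}) = f(t)^{j} \Trd(w(t)^{j} x(t)).
\]
The square of the matrix $w(\theta)^{j} x(\theta)$ is
$w(\theta)^{2j} x(\theta)^{2} = 0$, so this matrix has trace zero. Therefore
$f(t)$ divides $\Trd(w(t)^{j} x(t))$, which proves the second claim.
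\end{proof}

We now prove part 2 of Theorem~\ref{main}. Suppose that $n$ is prime to $6$ and
that $X_{A}(F)$ is empty. Then $A$ is a division algebra. Take $f(t)$ and $x(t)$
as in Proposition~\ref{curve}, and let $d \leq \lfloor 3n/4 \rfloor$ be the
degree of $x(t)$. Its leading coefficient $x_{d}$ is a nonzero element of
$A_{0}$, so $\Trd(x_{d}^{3}) \neq 0$. It follows that
\[
  \Trd(x(t)^{3}) = f(t)^{2} r(t),
\]
where $r(t) \in F[t]$ has degree exactly $3d - 2n \leq \rho(n)$. This degree is
not divisible by $3$, so $r(t)$ has an irreducible factor whose degree is not
divisible by $3$. If $\tau$ is a root of that factor, then $x(\tau)$ is nonzero
and gives a point of $X_{A}$ over $F(\tau)$. This proves part 2.

\begin{remark}
A rational normal curve through $n$ prescribed, linearly independent, conjugate
singular points has degree $n-1$ and leaves a residual intersection of degree
$n - 3$. Letting the point move in $N$ is what brings this down to less than
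$n/4$.
\end{remark}

\section{Points of degree at most five}
\label{five}

In this section, we turn points of small degree into rational points. Degrees
$2$ and $4$ are covered by the theorem of Alexeev and Schreieder. Degree $5$,
which we use only for the primes $5$, $23$ and $29$, needs a reduction from five
variables to four. For this, we borrow from Section 4 of \cite{AS} the idea of
doubling the points along tangent directions that form a skew-symmetric matrix.
The resulting scheme of length $10$ is a degeneration of ten self-associated
points in $\P^{4}$, and the relation between such points and elliptic quintics
is classical (see \cite{EP}).

Let $\Omega$ be an algebraically closed field. Let $e_{1}, \ldots, e_{5}$ be the
standard basis of $\Omega^{5}$, with coordinates $y_{1}, \ldots, y_{5}$. We also
write $e_{i}$ for the corresponding point of $\P^{4}$. If $M$ is a
skew-symmetric $5 \times 5$ matrix with no zero row, let $Z_{M} \subset \P^{4}$
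be the scheme of length $10$ made up of the five tangent vectors
\[
  e_{i} + \epsilon \sum_{j} M_{ij} e_{j}, \qquad \epsilon^{2} = 0.
\]

\begin{proposition}
\label{quintic}
There is a dense open set $U$ of skew-symmetric $5 \times 5$ matrices over
$\Omega$ with the following property. If $M \in U$, then $M_{ij} \neq 0$ for all
$i \neq j$, and there is exactly one elliptic normal quintic $\Gamma$ for which
$Z_{M}$ is the scheme-theoretic intersection of $\Gamma$ with a quadric.
\end{proposition}
\begin{proof}
We first prove uniqueness. Let $Z$ be the divisor cut on an elliptic normal
quintic $\Gamma$ by a quadric $Q$. Let $I$ and $J$ be the spaces of quadratic
forms that vanish on $\Gamma$ and on $Z$, respectively. Every element of $J$
restricts on $\Gamma$ to a multiple of $Q$, so $J = I \oplus \Omega Q$ has
dimension $6$. Let $S_{k}$ denote the space of forms of degree $k$, and let $R$
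be the kernel of the multiplication map $J \otimes S_{1} \to S_{3}$. If $\ell$ is
a linear form and $Q \ell \in I S_{1}$, then $\ell$ vanishes on $\Gamma$, and so
$\ell = 0$. Thus $R \subseteq I \otimes S_{1}$.

Suppose that $R \subseteq I' \otimes S_{1}$ for a proper subspace $I'$ of $I$.
Choose a basis $q_{1}, \ldots, q_{5}$ of $I$ so that $I'$ lies in the span of the
first four. Then the coefficient of $q_{5}$ is zero in every linear syzygy among
the $q_{i}$, and hence in every syzygy. The relation
$q_{5} q_{1} - q_{1} q_{5} = 0$ shows that this is false. So $I$ is the smallest
subspace of $J$ with $R \subseteq I \otimes S_{1}$. This shows that $Z$
determines $I$, and hence $\Gamma$.

For existence, we count dimensions. Let $\mathcal{H}$ be the family of elliptic
normal quintics through $e_{1}, \ldots, e_{5}$ on which
$2(e_{1} + \cdots + e_{5})$ is cut by a quadric. To construct members of
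$\mathcal{H}$, take a curve $E$ of genus one with five distinct points $p_{i}$, a
line bundle $\eta$ of order $2$, and set
$\mathcal{L} = \OO(p_{1} + \cdots + p_{5}) \otimes \eta$. No nonzero section of
$\mathcal{L}$ vanishes at all of the $p_{i}$. Hence $H^{0}(E,\mathcal{L})$ has a
basis whose $i$th member vanishes at $p_{j}$ for all $j \neq i$, and each member
is unique up to a scalar. This gives a $4$-dimensional family of embeddings of
$E$ sending $p_{i}$ to $e_{i}$, and their images lie in $\mathcal{H}$ by
projective normality. The pointed curve $(E, p_{1}, \ldots, p_{5})$ has $5$
moduli and finitely many automorphisms. Therefore $\dim \mathcal{H} \geq 9$.

Let $\Gamma \in \mathcal{H}$, let $Z = 2(e_{1} + \cdots + e_{5})$, and let
$\sum_{j \neq i} m_{ij} e_{j}$ be a nonzero tangent vector to $\Gamma$ at
$e_{i}$. The quadrics through the five points are the forms
$\sum_{i < j} q_{ij} y_{i} y_{j}$, which make up a space of dimension $10$. Put
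$q_{ji} = q_{ij}$. Such a quadric contains $Z$ if and only if the five linear
functionals
\[
  \phi_{i} = \sum_{j \neq i} m_{ij} q_{ij}
\]
vanish on it. Since $\dim J = 6$, the $\phi_{i}$ satisfy a nontrivial relation
$\sum \lambda_{i} \phi_{i} = 0$. The quadrics containing the divisor $Z - e_{k}$
also form a space of dimension $6$, because $h^{0}(\Gamma, \OO(e_{k})) = 1$.
Hence any four of the $\phi_{i}$ are independent, and no $\lambda_{i}$ is zero.
The relation says that $\lambda_{i} m_{ij} + \lambda_{j} m_{ji} = 0$. So the
matrix $M$ with zero diagonal and $M_{ij} = \lambda_{i} m_{ij}$ is
skew-symmetric, and $Z = Z_{M}$.

Consider the constructible set of pairs
$(\Gamma, [M]) \in \mathcal{H} \times \P^{9}$ for which $Z_{M}$ is the divisor
$2(e_{1} + \cdots + e_{5})$ on $\Gamma$. We have shown that it maps onto
$\mathcal{H}$, so it has dimension at least $9$. By uniqueness, it maps
injectively to $\P^{9}$. Its image therefore contains a dense open set. We obtain
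$U$ from the cone over this set by removing the hyperplanes $M_{ij} = 0$ for
$i \neq j$.
\end{proof}

\begin{proposition}
\label{descent}
Let $C$ be a cubic form on an $F$-vector space $W$ of dimension at least $4$. If
$C$ has a zero over an extension $L/F$ of degree $2$, $4$ or $5$, then $C$ has a
zero over $F$.
\end{proposition}
\begin{proof}
Let $v \in W \otimes_{F} L$ be a zero, and let $W' \subseteq W$ be the smallest
subspace with $v \in W' \otimes_{F} L$. Then $\dim W' \leq [L : F]$. If
$\dim W' \leq 4$, we apply the theorem of Alexeev and Schreieder to a
$4$-dimensional subspace containing $W'$. We may therefore assume that
$[L : F] = 5$ and that $W = W'$ has dimension $5$.

Let $s$ be a variable, let $F' = F(s)$, and let $\Omega$ be an algebraic closure
of $F'$. The five conjugates $e_{1}, \ldots, e_{5}$ of $v$ form a basis of
$W \otimes_{F} \Omega$. The group $G = \Gal(\Omega/F')$ permutes them, and we
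write $\sigma(e_{i}) = e_{\sigma(i)}$. Let $B$ be the $F$-space of cubic forms on
$W$ that vanish at $v$. The elements of $B \otimes_{F} \Omega$ are the forms
\[
  C' = \sum_{i \neq j} a_{ij} y_{i}^{2} y_{j}
  + \sum_{i < j < k} b_{ijk} y_{i} y_{j} y_{k}.
\]
Let $S(C')$ be the space of skew-symmetric matrices $M$ that satisfy
\begin{equation}
\label{tangent}
  \sum_{j \neq i} a_{ij} M_{ij} = 0 \qquad \text{for } 1 \leq i \leq 5.
\end{equation}
If $M \in U$, these equations say exactly that $C'$ vanishes on $Z_{M}$.

We claim that $S(C')$ meets $U$ for all $C'$ in a dense open subset $B^{\circ}$
of $B \otimes_{F} \Omega$. Over the open set where the five equations
\eqref{tangent} are independent, the spaces $S(C')$ form a vector bundle. The
projection of a vector bundle is an open map, so it is enough to find one $C'$
in this open set for which $S(C')$ meets $U$. Fix $M^{\circ} \in U$. Reading
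indices modulo $5$, set
\[
  a_{i,i+1} = M^{\circ}_{i,i+2}, \qquad a_{i,i+2} = -M^{\circ}_{i,i+1}, \qquad
  a_{i,i+3} = a_{i,i+4} = 0.
\]
Then $M^{\circ} \in S(C')$. A linear relation among the equations
\eqref{tangent}, with coefficients $\mu_{i}$, gives
$\mu_{i} a_{ij} = \mu_{j} a_{ji}$ for all $i \neq j$. Taking $j = i+1$ shows that
$\mu_{i} = 0$. This proves the claim.

Since $F$ is infinite, the set $C + sB$ is Zariski dense in
$B \otimes_{F} \Omega$. So there is a $C_{0} \in B$ for which $C' = C + sC_{0}$
lies in $B^{\circ}$. As $C'$ is defined over $F'$, we have
$\sigma(a_{ij}) = a_{\sigma(i)\sigma(j)}$ for $\sigma \in G$. Hence $S(C')$ is
stable under the semilinear action given by
$(\sigma M)_{\sigma(i)\sigma(j)} = \sigma(M_{ij})$. By Galois descent, the fixed
points of this action are Zariski dense in $S(C')$, and so one of them, say $M$,
lies in $U$. The scheme $Z_{M}$ is then stable under $G$. By the uniqueness in
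Proposition~\ref{quintic}, the corresponding curve $\Gamma$ is defined over $F'$.

Next, we find a hyperplane over $F'$ that cuts $\Gamma$ in a divisor on which
$C'$ vanishes. If $C'$ vanishes on all of $\Gamma$, any hyperplane will do.
Otherwise, $C'$ cuts a divisor $Z_{M} + D$ on $\Gamma$, where $D$ is effective
and stable under $G$. If $H$ is the hyperplane class, then
$D \sim 3H - 2H = H$. Since $\Gamma$ is embedded by a complete linear system, $D$
is cut by a unique hyperplane, and that hyperplane is defined over $F'$.

In either case, the divisor has degree $5$, so its support contains a closed
point of degree prime to $3$. We apply the theorem of Alexeev and Schreieder over
$F'$ to the restriction of $C'$ to the hyperplane, and we obtain a zero of
$C + sC_{0}$ over $F(s)$. Scale it so that its coordinates with respect to a
basis of $W$ are polynomials in $s$ with no common factor. Setting $s = 0$ gives
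a zero of $C$ over $F$.
\end{proof}

\section{Rational points on $X_{A}$}
\label{degrees}

We can now finish the proof of Theorem~\ref{main}.

\begin{proof}[Proof of parts 3 and 4 of Theorem~\ref{main}]
Let $p$ be a prime dividing $n$, and let $q$ be the largest power of $p$ that
divides $n$. Write $A = A_{1} \otimes_{F} A_{2}$, where $A_{1}$ has degree $q$.

Suppose first that $p = 2$ or $p = 5$. The field $F(\mu_{q})$ is an abelian
extension of $F$ whose degree divides $(p-1)q/p$. By the Merkurjev--Suslin
theorem, $A_{1}$ is split by a finite abelian extension $L/F(\mu_{q})$ of
exponent dividing $q$. Therefore $L$ is reached from $F$ by a tower of extensions
of degree $2$ or $5$. The algebra
$A \otimes_{F} L \cong M_{q}(A_{2} \otimes_{F} L)$ has nonzero nilpotent
elements, so $X_{A}(L)$ is nonempty. Applying Proposition~\ref{descent} at each
step of the tower shows that $X_{A}(F)$ is nonempty.

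Now suppose that $q = p$ and $7 \leq p \leq 29$. The values of $\rho(p)$ are as
follows.
\[
\begin{array}{c|ccccccc}
  p & 7 & 11 & 13 & 17 & 19 & 23 & 29\\
  \hline
  \lfloor 3p/4 \rfloor & 5 & 8 & 9 & 12 & 14 & 17 & 21\\
  \rho(p) & 1 & 2 & 1 & 2 & 4 & 5 & 5
\end{array}
\]
By part 2, $X_{A_{1}}$ has a point over an extension of degree $1$, $2$, $4$ or
$5$. By Proposition~\ref{descent}, it has a rational point $x$. Then
$x \otimes 1$ is a rational point on $X_{A}$.
\end{proof}

\begin{remark}
For $p = 7$ and $p = 13$, the point is found by linear algebra alone. For
$p = 11$ and $p = 17$, the only other thing needed is the third intersection
point of a chord.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{small}]
If $n \leq 30$ is not a power of $3$, it has a prime factor $p \neq 3$. Either
$p \in \{ 2, 5 \}$, or $7 \leq p \leq 29$ and $p^{2} \nmid n$. In both cases,
Theorem~\ref{main} gives the required element.

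The converse is known (see \cite{Reichstein} and \cite{RY}), and we recall an
argument. Let $n = 3^{k}$, and let $\omega \in \C$ be a primitive cube root of
unity. Let $\Lambda$ be the $\C$-algebra generated by
$u_{1}, v_{1}, \ldots, u_{k}, v_{k}$, where $u_{i} v_{i} = \omega v_{i} u_{i}$ and
all other pairs of generators commute. Let $F$ be the fraction field of its
center $\C[u_{1}^{3}, v_{1}^{3}, \ldots, u_{k}^{3}, v_{k}^{3}]$. Then
$A = F \Lambda$ is a tensor product of $k$ symbol algebras of degree $3$. A
central monomial $m$ has reduced trace $nm$. Any other monomial is conjugate to
$\omega$ or $\omega^{2}$ times itself, and so has reduced trace zero.

Let $x \in A$ be nonzero. After scaling, we may assume that $x \in \Lambda$. Let
$m$ be the leading monomial of $x$ in the lexicographic order. The leading term
of $x^{3}$ is a nonzero multiple of $m^{3}$, which is central. Hence
$\Trd(x^{3}) \neq 0$.
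\end{proof}

\section{Algebras of degree eight}
\label{octic}

By Newton's identities, Theorem~\ref{eight} asks for a nonzero $x \in A$ with
\[
  \Trd(x) = \Trd(x^{3}) = \Trd(x^{5}) = 0.
\]
There are now two nonlinear equations, so Proposition~\ref{descent} does not
apply. Instead, we use that the curve of Proposition~\ref{curve} lies inside
$X_{A}$.

\begin{proof}[Proof of Theorem~\ref{eight}]
If $A$ is not a division algebra, we take a nonzero nilpotent element. Otherwise,
let $f(t)$ and $x(t)$ be as in Proposition~\ref{curve}. We have $c(8) = 47$ and
$e(8) = \lfloor 376/63 \rfloor = 5$, so $x(t)$ has degree $d \leq 5$. The
polynomial $\Trd(x(t)^{3})$ has degree at most $15$ and is divisible by
$f(t)^{2}$, which has degree $16$. It is therefore zero. In particular, the
leading coefficient $x_{d}$ satisfies $\Trd(x_{d}^{3}) = 0$.

If $\Trd(x_{d}^{5}) = 0$, then $x_{d}$ is the element we want. If not, then
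$\Trd(x(t)^{5})$ has degree exactly $5d$. It is divisible by $f(t)^{3}$, which
has degree $24$. Thus $d = 5$ and the quotient is linear. If $\tau \in F$ is its
root, then $x(\tau)$ is nonzero and satisfies all three equations.
\end{proof}

\begin{remark}
For $n = 4$ we have $e(4) = 2$, and $\Trd(x(t)^{3})$ again vanishes identically.
This gives a nonzero element $x$ with characteristic polynomial
$T^{4} + a_{2} T^{2} + a_{4}$. One of $F(x)$ and $F(x^{2})$ is then quadratic
over $F$, and we recover Albert's theorem that a division algebra of degree $4$
has a quadratic subfield (see \cite{Albert}).
\end{remark}

We end with some questions that we could not answer.
\begin{enumerate}
\item Does $X_{A}$ have a rational point for every algebra of degree $31$? Since
$\rho(31) = 7$, it would be enough to extend Proposition~\ref{descent} to
extensions of degree $7$.
\item Can the bound $n/4$ in Theorem~\ref{main} be replaced by $o(n)$?
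\item Does every algebra of degree $7$ contain a nonzero element with
$\Trd(x) = \Trd(x^{2}) = \Trd(x^{3}) = 0$?
\item Can the coefficient $a_{7}$ in Theorem~\ref{eight} be removed as well? If
so, every division algebra of degree $8$ has a subfield of degree $2$ or $4$
over its center.
\end{enumerate}

\end{document}
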